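# Explicit bounds on the phase diagram of a creation-annihilation model with absorbing states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional model of Dantas, Ticona and Stilck, in which A and B particles are created autocatalytically with rates $p_a$ and $p_b$, and A turns into B spontaneously with rate $p_c$. Its critical line joins the contact process to the voter model. We prove that along the whole line
$$\frac12\le \frac{2p_ap_c}{(p_a-p_b)^2}\le\frac{3p_a+p_b}{4p_a+p_b}<\frac45 ,$$
and we bound the stationary density from both sides. Near the voter point, the amplitude of the parabolic critical line is thus confined to $[2,16/5]$, whereas the two-site approximation gives 8. For the contact process with fast voting, the result places $\lambda_c(\theta)/\sqrt\theta$ asymptotically in $[\sqrt5/2,\sqrt2]$. This gives the explicit upper bound sought by Durrett, Liggett and Zhang, and shows that their lower bound $1/\sqrt2$ is not sharp.

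## I. Introduction

Transitions into an absorbing state can seldom be located exactly, even in one dimension. Phase diagrams are usually obtained from cluster approximations, simulations and series expansions [1]. These methods lose accuracy near a point where two universality classes meet, so rigorous bounds are particularly useful there.

Dantas, Ticona and Stilck [2] studied a simple model with such a point. Its critical line runs from the contact process (CP) [3] to the voter model, which it approaches as $p_c\simeq z_0(p_a-1/2)^\phi$. They found $\phi=1.80\pm0.03$ from simulations and $\phi=2.24\pm0.07$ from finite systems. Their two-site approximation gives $\phi=2$ and $z_0=8$. Dantas and Stilck [4] later obtained $\phi=2.00\pm0.02$ from series expansions. They identified the scaling variable
$$\kappa=\frac{2p_ap_c}{(p_a-p_b)^2}\tag{1}$$
and proposed $\kappa\approx0.6064$ for the critical line. The analogous crossover in the Domany-Kinzel automaton was analyzed by Lübeck [5]. Newman, Ravishankar and Schertzer [6] proved that a related continuum model has a transition.

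The closest rigorous work is that of Durrett, Liggett and Zhang [7]. They write the model as a CP with birth rate $\lambda$ per edge and death rate 1, together with voting at rate $\theta$ per edge. In one dimension they prove
$$\liminf_{\theta\to\infty}\frac{\lambda_c(\theta)}{\sqrt\theta}\ge\frac1{\sqrt2},\qquad \limsup_{\theta\to\infty}\frac{\lambda_c(\theta)}{\sqrt\theta}<\infty .\tag{2}$$
This establishes $\phi=2$, but restricts the amplitude only to $0<z_0\le8$. They remark that their lower bound might be the right answer, and that even a reasonable upper bound seems difficult to obtain.

Here we settle both points, with closed-form bounds that hold on the entire critical line. The use of renewal processes as test functions is due to Holley and Liggett [8], who proved survival of the CP for $\lambda\ge2$. Liggett [9] adapted their method to the Domany-Kinzel automaton. We add two ingredients. The first is an identity that writes the generator, applied to the test function, as a sum of nonnegative products, with or without voting. The second is an exponentially weighted test function that proves extinction. It plays the role of the edge processes used for the CP by Ziezold and Grillenberger [10].

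Section II defines the model and states the result. The test functions are introduced in Section III and applied to the active and absorbing phases in Sections IV and V. Section VI discusses the crossover, and Section VII concludes.

## II. Definition of the model

Each site of $\mathbb Z$ holds an A or a B particle. A B particle becomes A with rate $p_an_a/2$, and an A particle becomes B with rate $p_c+p_bn_b/2$. Here $n_a$ and $n_b$ count the first neighbors of each type, and $p_a+p_b+p_c=1$.

We assume $p_c>0$. If $p_a\le p_b$, the mean number of A particles decays exponentially, so we also assume $p_a>p_b$. Put
$$b=\frac{p_b}{p_a},\qquad c=\frac{p_c}{p_a},\qquad \epsilon=1-b,\qquad\text{so that}\qquad \kappa=\frac{2c}{\epsilon^2}.$$
The CP is the case $b=0$, and the voter point is $b=1$, $c=0$.

Let $X$ be the finite set of sites holding A particles, and let $I$ be its indicator function. Write
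$$J(x)=1-I(x)+bI(x),\qquad \nabla_x\Psi(X)=\Psi(X\cup\{x\})-\Psi(X\setminus\{x\}).$$
After all rates are divided by $p_a/2$, the generator is
$$\mathcal G\Psi(X)=\sum_x\sum_{y=x\pm1}\bigl[I(y)J(x)-(b+c)I(x)\bigr]\nabla_x\Psi(X).\tag{3}$$

Unless stated otherwise, $X_0=\{0\}$. Let $P_\infty$ be the probability that $X_t$ is never empty. On this event $|X_t|\to\infty$ almost surely, because the extinction probability is bounded below on sets of bounded size.

Let $\rho$ be the stationary density of A particles reached from the state with all sites A. The process is self-dual [11,12]: two copies $X_t$ and $Y_t$, started from arbitrary sets, satisfy
$$\langle b^{|X_t\cap Y_0|}\rangle=\langle b^{|X_0\cap Y_t|}\rangle ,$$
with $0^0=1$. Taking $X_0=\{0\}$, $Y_0=\mathbb Z$ and $t\to\infty$ gives
$$P_\infty=\epsilon\rho .\tag{4}$$
The process is attractive, so $P_\infty$ is nonincreasing in $c$. The critical line is therefore described by $\kappa_c(b)=\sup\{\kappa:\rho>0\}$.

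**Theorem.** *Let $0\le b<1$.*

*(a) If $\kappa\le1/2$, then $\rho\ge\frac12\left(1+\sqrt{1-2\kappa}\right)$.*

*(b) If $\kappa<1$, then $\rho\le1-\kappa/(2-\epsilon\kappa)$.*

*(c) If $\kappa\ge(3+b)/(4+b)$, there is $\Gamma>0$ such that $P(X_t\ne\emptyset)\le2e^{-\Gamma t}$ for all $t$.*

*In particular,*
$$\frac12\le\kappa_c(b)\le\frac{3+b}{4+b}<\frac45 .\tag{5}$$

The proofs use the following standard fact. If $\mathcal G\Psi\ge0$ and $\Psi$ is bounded, then $\langle\Psi(X_t)\rangle\ge\Psi(X_0)$. If $\mathcal G\Psi\le-\Gamma\Psi$ and $\Psi\ge0$, then $\langle\Psi(X_t)\rangle\le e^{-\Gamma t}\Psi(X_0)$. Both statements follow by stopping when $X_t$ first leaves $[-n,n]$ and letting $n\to\infty$.

## III. Renewal test functions

Fix $0<w\le1$ and a sequence $g(n)\ge0$, $n\ge0$, such that
$$r=\epsilon-\sum_{n\ge0}g(n)>0 .$$
Define
$$k(0)=\tau=b+g(0),\qquad k(n)=g(n)\ \ (n\ge1),\qquad u(n)=1-\sum_{j<n}k(j).$$
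Then $u(0)=1$, and $u(n)$ decreases to $r$.

For a finite set $X$, define $L$ recursively from the left and $R$ recursively from the right:
$$L(x)=1-\sum_{y<x}u(x-y)\mu(y),\qquad R(x)=w^x-\sum_{y>x}u(y-x)\nu(y),\tag{6}$$
where $\mu=IL$ and $\nu=IR$. The test function is
$$\Psi(X)=\sum_x\mu(x)\,w^x .$$
When $w=1$ and $u$ is a renewal sequence, $r\Psi(X)$ is the probability that the stationary renewal process meets $X$. This is the type of function used in [8]. We work directly with (6) and do not need this interpretation.

We also set
$$M(x)=\sum_{j\ge0}g(j)\mu(x-j),\qquad N(x)=\sum_{j\ge1}g(j)\nu(x+j).$$
Taking differences in (6) gives
$$L(x+1)=J(x)L(x)+M(x),\tag{7}$$
$$R(x-1)=J(x)R(x)+g(0)\nu(x)+N(x)+w^{x-1}-w^x .\tag{8}$$

**Lemma 1.** *The functions $L$ and $R$ are nonnegative. Moreover,*
$$\Psi(X)=\sum_x\nu(x),\qquad \nabla_x\Psi(X)=L(x)R(x).$$
*For nonempty $X$ we have $\Psi(X)\ge w^{\min X}$. For $w=1$ we have $r\Psi\le1$.*

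*Proof.* To the left of $X$ we have $L=1$, and to the right of $X$ we have $R=w^x$. Positivity follows from (7) and (8) by induction. Since $\mu(\min X)=1$, we get $\Psi\ge w^{\min X}$. For $w=1$, we get $1-r\Psi=\lim_{x\to\infty}L(x)\ge0$.

Let primes refer to a second finite set $X'$. When (6) is inserted in $\sum\mu'R-\sum L'\nu$, the double sums cancel. Hence
$$\sum_y\,[I'(y)-I(y)]\,L'(y)R(y)=\Psi(X')-\sum_y\nu(y).$$
The choice $X'=X$ gives the first identity. The choice $X'=X\cup\{x\}$ with $x\notin X$ gives the second, because neither $L(x)$ nor $R(x)$ depends on $I(x)$. ∎

Write $\mathcal G\Psi=S_++S_-$, where $S_\pm$ collects the terms of (3) with $y=x\pm1$. Lemma 1 and equation (7) give
$$S_+=\sum_xI(x)R(x-1)\bigl[L(x)-M(x-1)\bigr]-(b+c)\sum_x\mu(x)R(x),\tag{9}$$
$$S_-=\sum_x\bigl[b\mu(x-1)+I(x-1)M(x-1)\bigr]J(x)R(x)-(b+c)\sum_x\mu(x)R(x).\tag{10}$$
The three parts of the theorem correspond to three choices of $g$ and $w$.

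## IV. The active phase

In this section $w=1$ and $g(0)=c$, so that $\tau=b+c$. Reflection of the lattice exchanges $L$ and $R$. Therefore $S_-(X)=S_+(-X)$, and it suffices to find the sign of $S_+$ for all $X$.

By (8), $I(x)R(x-1)=\tau\nu(x)+I(x)N(x)$. When this is substituted in (9), the terms in $\mu R$ cancel. What remains is
$$S_+=\sum_{y<z}\mu(y)\nu(z)\bigl[g(z-y)-\tau g(z-y-1)\bigr]-\sum_{x\in X}M(x-1)N(x).\tag{11}$$

### A. Lower bound on the density

Let $\kappa\le1/2$, and define $g$ by
$$g(0)=c,\qquad g(n)=b\,g(n-1)+\sum_{i+j=n-1}g(i)g(j)\quad(n\ge1).\tag{12}$$
The partial sums $G_n=g(0)+\dots+g(n)$ satisfy $G_n\le c+bG_{n-1}+G_{n-1}^2$. By induction they are bounded by $\frac\epsilon2(1-\sqrt{1-2\kappa})$, the smaller root of $G=c+bG+G^2$. Thus
$$r\ge\frac\epsilon2\left(1+\sqrt{1-2\kappa}\right)>0 .\tag{13}$$

By (12), the bracket in (11) equals $\sum_{y<x<z}g(x-1-y)\,g(z-x)$. The first sum in (11) is therefore the sum of $M(x-1)N(x)$ over all sites $x$. We obtain the identity
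$$S_+=\sum_{x\notin X}M(x-1)N(x)\ \ge\ 0 .\tag{14}$$

Hence $\mathcal G\Psi\ge0$. The function $r\Psi$ lies in $[0,1]$, vanishes on the empty set, and equals $r$ on $\{0\}$. It follows that
$$P(X_t\neq\emptyset)\ge\langle r\Psi(X_t)\rangle\ge r .$$
Together with (4) and (13), this proves part (a). For $b=0$, the argument is a short proof of the theorem of Holley and Liggett.

### B. The two-site approximation as an upper bound

Let $\kappa<1$, so that $\tau<1$, and choose $g(n)=c\tau^n$. Then
$$r=\epsilon-\frac{c}{1-\tau}=\epsilon\left(1-\frac{\kappa}{2-\epsilon\kappa}\right)>0 .$$
The bracket in (11) now vanishes, so $\mathcal G\Psi\le0$.

We claim that $r\Psi(X)\to1$ as $|X|\to\infty$. For $n\ge1$ we have $u(n)-r=\tau g(n-1)/(1-\tau)$. By (7), $M(x-1)\le L(x)$. Thus, for every $x$,
$$1-r\Psi\le1-r\sum_{y<x}\mu(y)=L(x)+\frac{\tau}{1-\tau}M(x-1)\le\frac{L(x)}{1-\tau}.$$
Summing over $x\in X$ gives $|X|(1-r\Psi)\le1/[r(1-\tau)]$, which proves the claim.

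Consequently $r\ge\langle r\Psi(X_t)\rangle\to P_\infty$, and (4) proves part (b). In the original variables the bound reads
$$\rho\le1-\frac{p_ap_c}{(2p_a-1)(2p_a-1+p_c)} ,$$
which is exactly the two-site density of Ref. [2].

## V. The absorbing phase

By monotonicity in $c$, it suffices to prove part (c) for $\kappa=(3+b)/(4+b)$. We will find $g$ and $w<1$ such that $\mathcal G\Psi\le-\Gamma\Psi$.

### A. The gap distribution

Hats denote generating functions, so that $\hat k=b+\hat g$. Define $F$ and $f$ by
$$\hat F(s)=\sum_{n\ge0}F(n+1)s^n=\frac1{1-s\hat k(s)},\qquad f(n)=F(n)-F(n+1)\quad(n\ge1).$$
Then $F(1)=1$, $\hat F(1)=1/r$ and $f(1)=1-\tau$. Also
$$1-\hat f=(1-s)\hat F=\frac1{\hat u},\qquad \hat f\,(1-s\hat k)=s(\epsilon-\hat g).\tag{15}$$

Call $g$ a *moment sequence* if $g(n)=\int x^n\,\pi(dx)$ for a finite positive measure $\pi$ on $[0,1]$. The next lemma is of a classical type (see [13]), and we include its proof.

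**Lemma 2.** *If $g$ is a moment sequence and $r>0$, then $F(n+1)=\int x^n\pi'(dx)$ for a probability measure $\pi'$ on $[0,1]$. In particular, $f$ is a nonincreasing probability distribution on the positive integers.*

*Proof.* The sequence $k$ is the moment sequence of $\pi_k=\pi+b\delta_0$. We have $z^{-1}\hat F(1/z)=1/D(z)$, where
$$D(z)=z-\int\frac{z}{z-x}\,\pi_k(dx).$$
For $\operatorname{Im}z>0$ we have $\operatorname{Im}D\ge\operatorname{Im}z$. For real $z<0$ we have $D<0$, and for real $z>1$ we have $D\ge z-\hat k(1)>0$.

Thus $1/D$ is analytic off $[0,1]$ and real on the rest of the real axis. It maps the upper half-plane into the lower one and behaves as $1/z$ at infinity. By the Nevanlinna representation, it is the Stieltjes transform of a probability measure $\pi'$ on $[0,1]$.

It follows that $f(n)=\int x^{n-1}(1-x)\pi'(dx)$, which is nonnegative and nonincreasing. Its sum is 1, because $\hat F(1)<\infty$ implies $F(n)\to0$. ∎

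**Lemma 3.** *There is a moment sequence $g$ with $r>0$ such that*
$$(3-\tau)g(n-1)-(1+b)g(n)=2c\,f(n)\qquad(n\ge1),\tag{16}$$
*and*
$$\hat g(1)>\frac{\kappa\epsilon}{3+b}.\tag{17}$$

*Proof.* Let $\mathcal C$ be the set of moment sequences with $\hat g(1)\le\kappa\epsilon$. It is convex, and compact in the topology of pointwise convergence. On $\mathcal C$ we have $r>0$ and $\tau<1$, because $\kappa<1$. Put
$$q=\frac{1+b}{3-\tau}\le\frac{1+b}2<1,\qquad (Tg)(n)=\frac{2c}{3-\tau}\sum_{j\ge0}q^jf(n+1+j),$$
where $\tau$ and $f$ are computed from $g$.

By Lemma 2, $Tg$ is a moment sequence, with measure proportional to $(1-x)(1-qx)^{-1}\pi'(dx)$. Since $F\le1$,
$$\sum_n(Tg)(n)=\frac{2c\,\hat F(q)}{3-\tau}\le\frac{2c}{(3-\tau)(1-q)}=\frac{2c}{2-\tau-b}\le\kappa\epsilon .\tag{18}$$
So $T$ maps $\mathcal C$ into itself. Each $f(n)$ is a polynomial in finitely many values of $g$ and lies in $[0,1]$. Hence $T$ is continuous, by dominated convergence.

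The Schauder-Tychonoff theorem gives a fixed point $g=Tg$, and this fixed point satisfies (16). Since $f(1)>0$, it has $g(0)>0$, so that $\hat k(q)\ge\tau>b$. The first equality in (18) then gives
$$\hat g(1)=\frac{2c}{3-\tau-(1+b)\hat k(q)}>\frac{2c}{3-2b-b^2}=\frac{\kappa\epsilon}{3+b}. \qquad ∎$$

### B. Estimate of the generator

Take $g$ from Lemma 3 and let $w<1$. Put $\omega=(1-I)R\ge0$.

Let $s$ also denote the shift $(s\varphi)(x)=\varphi(x+1)$. All functions on which it acts below are $O(w^x)$ as $x\to+\infty$. Power series in $s$ with bounded coefficients may therefore be applied and multiplied freely.

Since $\nu=R-\omega$, the second equation in (6) reads $\hat u(s)R=w^x+(\hat u(s)-1)\omega$. Multiplying by $1-\hat f(s)$ and using (15), we get
$$R(x)=e(x)+\sum_{n\ge1}f(n)\,\omega(x+n),\qquad e(x)=\chi w^x,\qquad \chi=1-\hat f(w)>0 .\tag{19}$$
Define
$$E(x)=e(x-1)+\sum_{n\ge1}f(n+1)\,\omega(x+n),$$
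$$V(x)=J(x)R(x)=bR(x)+\epsilon\,\omega(x),\qquad d(x)=e(x-1)-e(x)\ge0 .$$
By (19), $R(x-1)=E(x)+f(1)\omega(x)$. Because $f$ is nonincreasing, $E\le R+d$.

These two facts have two consequences. First,
$$I(x)R(x-1)=I(x)E(x)\ge E(x)-\omega(x)-d(x).\tag{20}$$
Second, $f(1)\le\epsilon$ implies $bR(x-1)\le V(x)+b\,d(x)$, and so
$$[1-I(x-1)]\,V(x)\ge b\,\omega(x-1)-b\,d(x).\tag{21}$$

We apply (20) to the term containing $M$ in (9). In (10) we write $I(x-1)=1-[1-I(x-1)]$ and apply (21). Since $M\ge0$, we obtain
$$\begin{aligned}\mathcal G\Psi\le{}&\sum_x\mu(x)\bigl[E(x)-2(b+c)R(x)+bV(x+1)\bigr]\\&+\sum_xM(x-1)\bigl[V(x)-E(x)+\omega(x)-b\,\omega(x-1)+(1+b)d(x)\bigr].\end{aligned}\tag{22}$$

The right side is linear in the pair $(\omega,e)$. To evaluate it, note that $\sum_xM(x-1)\varphi(x)=\sum_x\mu(x)\,(s\hat g(s)\varphi)(x)$, and that
$$R=e+\hat f\omega,\qquad E=\frac ew+\Bigl(\frac{\hat f}s-f(1)\Bigr)\omega,\qquad V=be+(b\hat f+\epsilon)\omega .$$
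Thus (22) becomes
$$\mathcal G\Psi\le\sum_x\mu(x)\bigl[(H(s)\omega)(x)+Q(w)\,e(x)\bigr],\tag{23}$$
where
$$H=\frac{\hat f}s-f(1)-2(b+c)\hat f+s\hat k\,(b\hat f+\epsilon)-s\hat g\Bigl(\frac{\hat f}s-f(1)-1\Bigr)-b\hat g ,$$
$$Q(w)=\frac1w-2(b+c)+b^2w+(b-w)\,\hat g(w).$$

By (15), the terms of $H$ that contain $\hat f$ add up to
$$\hat f\,(1-s\hat k)\Bigl(\frac1s-b\Bigr)-2c\hat f=(1-bs)(\epsilon-\hat g)-2c\hat f .$$
Adding the remaining terms, and using $f(1)=\epsilon-g(0)=1-\tau$, we find
$$H=g(0)+(3-\tau)s\hat g-(1+b)\hat g-2c\hat f .$$
By (16), the coefficient of $s^n$ vanishes for every $n\ge1$. The constant term does not contribute to (23), because $\mu(x)\omega(x)=0$. Therefore
$$\mathcal G\Psi\le\chi\,Q(w)\,\Psi .\tag{24}$$

### C. Extinction

By (17),
$$Q(1)=\epsilon^2-2c-\epsilon\hat g(1)<\epsilon^2\left(1-\kappa\,\frac{4+b}{3+b}\right)=0 .$$
By continuity we may fix $w<1$ with $Q(w)<0$. Put $\Gamma=-\chi Q(w)>0$. Then (24) gives $\langle\Psi(X_t)\rangle\le e^{-\Gamma t}$.

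By Lemma 1, $\Psi(X)\ge1$ whenever $X$ contains a site $x\le0$. So $X_t$ contains such a site with probability at most $e^{-\Gamma t}$. By reflection symmetry, the same bound holds for sites $x\ge0$. Adding the two bounds proves part (c) and completes the proof of the theorem.

## VI. Crossover to the voter model

Put $\Delta=p_a-1/2$, so that $\kappa=2p_ap_c/(2\Delta+p_c)^2$. By the theorem, the model is active when $\Delta>0$ and
$$p_c\le1-2\sqrt{p_a(1-p_a)} .$$
It is absorbing when
$$p_c\left(\tfrac52-3\Delta-2p_c\right)\ge8\Delta^2 .$$

As the voter point is approached along the critical line, (5) forces $p_c=o(\Delta)$. Hence $p_c/\Delta^2=4\kappa_c\,(1+o(1))$, and
$$2\le\liminf\frac{p_c}{\Delta^2}\le\limsup\frac{p_c}{\Delta^2}\le\frac{16}5 .\tag{25}$$
The two-site approximation thus overestimates the amplitude by a factor between $5/2$ and $4$. The value $\kappa\approx0.6064$ proposed in [4] corresponds to $z_0\approx2.43$, which lies inside the interval.

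The theorem also controls the crossover scaling function of the density. If the voter point is approached with $\Delta>0$ and $p_c/\Delta^2\to z<2$, then
$$\frac{1+\sqrt{1-z/2}}2\le\liminf\rho\le\limsup\rho\le1-\frac z8 .\tag{26}$$
More generally, parts (a) and (b) give $\rho=1-\kappa/2+O(\kappa^2)$, uniformly in $b$. The linear term was found from series in [4]. Here it comes with an error bound that remains valid up to the voter point.

In the variables of Durrett, Liggett and Zhang, B becomes A with rate $(\lambda+\theta)n_a$, and A becomes B with rate $1+\theta n_b$. Then $b=\theta/(\lambda+\theta)$ and $\kappa=(\lambda+\theta)/\lambda^2$. The theorem gives, for every $\theta\ge0$,
$$\frac{5+\sqrt{25+80\theta}}8\le\lambda_c(\theta)\le1+\sqrt{1+2\theta}.\tag{27}$$
In particular, (2) is improved to
$$\frac{\sqrt5}2\le\liminf_{\theta\to\infty}\frac{\lambda_c(\theta)}{\sqrt\theta}\le\limsup_{\theta\to\infty}\frac{\lambda_c(\theta)}{\sqrt\theta}\le\sqrt2 .\tag{28}$$

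## VII. Conclusion

We have confined the whole critical line of the model between two explicit curves, whose values of $\kappa$ differ by a factor of less than $8/5$. In the limit of fast voting, the range $[0.707,\infty)$ for $\lambda_c/\sqrt\theta$ is reduced to $[1.118,1.415]$. The stationary density lies between the bound of part (a) and the two-site result, and these agree to first order in the scaling variable.

The gain concerns the crossover region and the uniformity along the line. At the CP itself, (5) gives $4/3\le\lambda_c\le2$, which is weaker than the bounds $1.539\le\lambda_c\le1.942$ obtained for that single point [10,14]. Our arguments do not give the exact amplitude, and they do not address the directed percolation exponents expected along the line.

The identity (14) shows where the survival bound loses accuracy: its right side is a sum over the B sites lying between A particles. Test functions that correlate neighboring gaps could use this remainder to narrow the interval further.
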